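\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\h}{h}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}

\begin{document}

\title[Families of ACM bundles on del Pezzo surfaces]{Families of ACM bundles on del Pezzo surfaces: the simple bundles and the sharp dimension bound}
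\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an anticanonically polarized del Pezzo surface, of any degree and in any characteristic. We determine the ranks and Chern classes of all simple ACM bundles on $X$ by explicit conditions in the Picard lattice, and show that those with given invariants form a smooth irreducible family. We also prove that every family of non-isomorphic ACM bundles of rank $n\geq 2$, simple or not, has dimension at most $n^2+1$. The bound is always attained, and we identify the families that attain it.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle $E$ on a polarized surface $(X,H)$ is \emph{arithmetically Cohen--Macaulay} (ACM) if $\Hl^1(E(t))=0$ for all $t\in\ZZ$. It has a unique twist which is \emph{initialized}, meaning that $\Hl^0(E(-1))=0\neq\Hl^0(E)$. Most surfaces carry far too many ACM bundles for a list to be possible. One asks instead which Chern classes occur, and how large a family of given rank can be. We study these questions on a del Pezzo surface $X$ of degree $d$, with $H=-K_X$.

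Pons-Llopis and Tonini \cite{PT} proved, for $d\geq3$, that the initialized ACM line bundles other than $\OO_X$ are the $\OO_X(D)$ with $D^2=D.H-2$ and $0<D.H\leq d$. Their main theorem gives, for $3\leq d\leq 6$ and every $n\geq2$, a family of simple ACM bundles of rank $n$ and dimension at least $n-1$.

Later work has concentrated on \emph{Ulrich} bundles, the initialized ACM bundles with $\h^0(E)=d\rk E$. Following the work of Casanellas and Hartshorne on cubic surfaces \cite{CH11}, Mir\'o-Roig and Pons-Llopis \cite{MP} found $(n^2+1)$-dimensional families of simple Ulrich bundles on the del Pezzo blow-ups of $\PP^2$ in characteristic zero. The first Chern classes of stable Ulrich bundles on cubic surfaces were determined in \cite{CH12}, and those of Ulrich bundles on other del Pezzo surfaces were studied in \cite{CKM}. Outside the Ulrich case, Faenzi \cite{Fae} classified the ACM bundles of rank two on cubic surfaces, and Faenzi, Malaspina and Sanna \cite{FMS} constructed wild families of non-Ulrich bundles.

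Our first result describes all the families of simple ACM bundles, in every rank and for every $1\leq d\leq9$ (see Theorem \ref{classification}). For $n\geq1$ and $D\in\Pic X$ put
$$m(n,D)=D^2-n\,D.H+n^2+1.$$

\begin{thm*}
There is an initialized simple ACM bundle $E\not\cong\OO_X$ of rank $n$ with $c_1(E)=D$ if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $0<D.H\leq nd$ and $(n,D)\neq(1,H)$;
\item[(b)] $m(n,D)\geq0$, and $(n,D)$ is primitive in $\ZZ\oplus\Pic X$ if $m(n,D)=1$;
\item[(c)] for all $(s,C)$ with $0<s<n$, $0<C.H\leq sd$ and $m(s,C)=0$, one has
$$C.D+ns\geq\min\{n\,C.H,\ s\,D.H\}.$$
\end{enumerate}
These bundles have $c_2=\frac12(D^2-D.H)+n$. Their moduli space is smooth and irreducible of dimension $m(n,D)$, and the general one is $\mu$-stable.
\end{thm*}

By the Hodge index theorem, (c) is a finite list of inequalities for each $n$. It involves only the lattice $\Pic X$: one does not need to know which pairs $(s,C)$ come from bundles. For $n=1$ the theorem is the classification of line bundles in \cite{PT}, and for $D=nH$ it gives the families of \cite{CH11,MP}. When $D$ is a line it gives non-Ulrich families of dimension $n^2-n$, the largest possible for simple non-Ulrich bundles if $d\geq3$ (Corollary \ref{examples}).

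Our second result is the optimal bound for the dimension of a family. It assumes neither simplicity nor semistability nor indecomposability (see Theorem \ref{bound}).

\begin{thm*}
For every del Pezzo surface $X$ and every $n\geq2$, the largest dimension of a family of non-isomorphic ACM bundles of rank $n$ on $X$ is $n^2+1$. In a family of this dimension the general member is, up to twist, a $\mu$-stable Ulrich bundle with $c_1=nH$.
\end{thm*}

For simple bundles the bound amounts to computing $\Ext^1(E,E)$. In general this space can have dimension greater than $n^2+1$. We count filtrations instead, using an estimate for the extensions between semistable sheaves which does not grow with the difference of their slopes. The Chern classes of the indecomposable bundles that are not simple are not determined here.

The first theorem builds on the method of Dr\'ezet and Le Potier \cite{DL}. It was carried over to del Pezzo surfaces by Rudakov \cite{Rud} and by Levine and Zhang \cite{LZ}. The latter give an existence criterion for stable bundles in terms of exceptional bundles, for $d\geq3$ and discriminant greater than $1/2$. We add two ingredients. The Euler form is expressed through distances in a Hilbert space, which allows us to replace exceptional bundles by the solutions of $m(s,C)=0$. The covering radius of the lattice $E_8$ is then used to treat all degrees at once.

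Section 2 fixes notation and recalls standard facts. Section 3 contains what we need about stable sheaves. The simple ACM bundles are classified in Section 4, and arbitrary families are bounded in Section 5.

\section{Preliminaries}

We work over an algebraically closed field $k$ of arbitrary characteristic. Sheaves are coherent, and $\h^i$, $\hom$, $\ext^i$ denote dimensions.

\subsection{Stable sheaves and families}
The slope of a torsion-free sheaf $E$ is $\mu(E)=c_1(E).H/\rk E$. From now on \emph{stable} and \emph{semistable} mean torsion-free and $\mu$-stable or $\mu$-semistable; Gieseker stability is always named explicitly. We use the basic facts on Harder--Narasimhan filtrations, Jordan--H\"older filtrations and moduli spaces in \cite{HL}. A sheaf is \emph{simple} if $\End E=k$.

Being ACM is an open condition in a family of vector bundles over a scheme of finite type, since by Serre vanishing and duality only finitely many twists are involved.

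\begin{dfn}
A \emph{family of non-isomorphic bundles} is a vector bundle on $X\times S$, with $S$ an integral variety, among whose fibres each isomorphism class occurs only finitely often. Its dimension is $\dim S$.
\end{dfn}

Finite repetitions are allowed because a universal bundle may exist only on an \'etale cover of a moduli space.

\subsection{Del Pezzo surfaces}
Throughout, $X$ is a smooth projective surface with $H=-K_X$ ample, $d=H^2$ and $\OO_X(1)=\OO_X(H)$. The surface is rational, $\Pic X$ is a unimodular lattice of signature $(1,9-d)$, and $\h^0(\OO_X(1))=d+1$ (see \cite[III.3]{Kol}). Moreover $D^2\equiv D.H\pmod2$ for all $D$. The general member of $|H|$ is a smooth elliptic curve; for positive characteristic see \cite[Theorem 1.4]{KN}. Serre duality reads $\Ext^i(E,F)\cong\Ext^{2-i}(F,E(-1))^*$.

A \emph{class} is a triple $v=(r,c_1,\ch_2)$ with $r$ a positive integer, $c_1\in\Pic X$ and $\ch_2\in\frac12c_1^2+\ZZ$. It is \emph{primitive} if it is not a proper multiple of a class. We write $\nu(v)=c_1/r$ and $\mu(v)=\nu(v).H$, and we denote twists by $v(t)$. In numerical expressions a sheaf stands for its Chern character. For classes $v,w$ of ranks $r,s$, the Euler form is given by Riemann--Roch:
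$$\chi(v,w)=rs+\tfrac12\big(rc_1(w)-sc_1(v)\big).H+r\ch_2(w)+s\ch_2(v)-c_1(v).c_1(w).$$
Put $q(v)=\chi(v,v)=r^2+2r\ch_2(v)-c_1(v)^2$. With $\nu=\nu(v)-\nu(w)$ we obtain
\begin{gather}
\frac{2\chi(v,w)}{rs}=\frac{q(v)}{r^2}+\frac{q(w)}{s^2}+\nu^2-\nu.H,\label{RR}\\
\chi(v,w)-\chi(v,w(-1))=\chi(v,w)-\chi(w,v)=rs\big(\mu(w)-\mu(v)\big).\label{skew}
\end{gather}

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $E$ is simple and torsion-free, then $\Ext^2(E,E)=0$. Hence $q(E)\leq1$, and the moduli space of simple sheaves is smooth of dimension $1-q(E)$ at $E$.
\item[(ii)] If $F$ is semistable and $\mu(F)>-d$, then $\Hl^2(F)=0$. If $F$ is stable, $\mu(F)\leq0$ and $\Hl^0(F)\neq0$, then $F\cong\OO_X$.
\item[(iii)] Tensor products of semistable bundles on $X$ are semistable.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A nonzero map $E\to E(-1)$, multiplied by a section of $\OO_X(1)$, would be a non-scalar endomorphism.

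(ii) The first statement follows from duality. In the second, stability forces $F$ to have rank one and degree zero, and then the section is an isomorphism.

(iii) This is classical in characteristic zero. In positive characteristic, semistable sheaves are strongly semistable when $\mu_{\max}(\Omega_X)\leq0$ \cite[Theorem 2.1]{MR}, and tensor products of strongly semistable bundles are semistable \cite[Theorem 6.1]{Lan}. The hypothesis holds because, for a smooth $\Gamma\in|H|$, the bundle $\Omega_X|_\Gamma$ is an extension of $\OO_\Gamma$ by $\OO_\Gamma(-1)$.
\end{proof}

\section{Stable sheaves on del Pezzo surfaces}

\subsection{Intersection theory}
Give $H^\perp\subset\Pic X\otimes\RR$ the opposite of the intersection form, which is positive definite. For $\nu=xH+\nu_0$ with $\nu_0\in H^\perp$, let $\{x\}$ be the fractional part of $x$ and set
$$u(\nu)=\Big(\sqrt d\,\big(\mathbf 1_{[0,\{x\}]}-\{x\}\big),\ \nu_0\Big)\in L^2[0,1]\oplus H^\perp .$$
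Then $u(\nu)=u(\nu')$ if and only if $\nu-\nu'\in\ZZ H$. The indicator function of an interval of length $y$ has variance $y(1-y)$. Therefore
\begin{equation}\label{distance}
|u(\nu)-u(\nu')|^2=(\nu-\nu').H-(\nu-\nu')^2\qquad\text{if }0\leq(\nu-\nu').H\leq d.
\end{equation}
Write $u(v)=u(\nu(v))$. For classes $v,w$ of ranks $r,s$ define
\begin{equation}\label{defB}
B(v,w)=\frac{rs}2\left(\frac{q(v)}{r^2}+\frac{q(w)}{s^2}-|u(v)-u(w)|^2\right).
\end{equation}
The function $B$ is symmetric and does not change when either argument is twisted. By \eqref{RR} and \eqref{distance},
\begin{equation}\label{Bchi}
B(v,w)=\chi(v,w)\qquad\text{if }0\leq\mu(v)-\mu(w)\leq d.
\end{equation}
In particular $B$ takes integer values. If $|\mu(v)-\mu(w)|\leq d$, then \eqref{skew} gives
\begin{equation}\label{Bmin}
\begin{split}
B(v,w)&=\min\{\chi(v,w),\chi(w,v)\}\\
&=\tfrac12\big(\chi(v,w)+\chi(w,v)\big)-\tfrac12rs\,|\mu(v)-\mu(w)|.
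\end{split}
\end{equation}
Finally, if $B(\OO_X,v)=B(\OO_X,w)=0$, then \eqref{defB} yields
\begin{equation}\label{Bacm}
|u(v)|^2=1+q(v)/r^2,\qquad B(v,w)=rs\big(\langle u(v),u(w)\rangle-1\big).
\end{equation}

\begin{dfn}
A class $w$ \emph{obstructs} a class $v$ if $q(w)=1$, $\rk w<\rk v$ and $B(v,w)>0$.
\end{dfn}

We do not assume that $w$ is the class of an exceptional bundle. It helps to picture $w$ as the ball with centre $u(w)$ and radius $1/\rk w$.

\begin{lemma}\label{nested}
Suppose that $q(v)\leq1$ and that $w$ obstructs $v$.
\begin{enumerate}
\item[(i)] Every class that obstructs $w$ also obstructs $v$.
\item[(ii)] If $B(\OO_X,v)=0$, then $B(\OO_X,w)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\rk v$, $s=\rk w$ and $\delta=|u(v)-u(w)|$. Since $B(v,w)\geq1$, we have
$$\delta^2\leq\frac{q(v)}{r^2}+\frac1{s^2}-\frac2{rs},\qquad\text{and so}\qquad\delta\leq\frac1s-\frac1r .$$

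(i) Let $w'$, of rank $s'$, obstruct $w$. The same estimate gives $|u(w)-u(w')|\leq\varepsilon$, where $\varepsilon=1/s'-1/s$. Hence
$$|u(v)-u(w')|^2\leq(\delta+\varepsilon)^2<\frac{q(v)}{r^2}+\frac1{s^2}+\frac{2\varepsilon}s+\varepsilon^2=\frac{q(v)}{r^2}+\frac1{s'^2},$$
which says that $B(v,w')>0$.

(ii) By \eqref{Bacm} we have $|u(v)|<1+1/r$, so $|u(w)|<1+1/s$. Then \eqref{defB} shows that the integer $B(\OO_X,w)$ is greater than $-1$.
\end{proof}

\begin{lemma}\label{E8}
A class $v$ of rank $r$ with $q(v)\leq1$ is the sum of the classes of $r$ torsion-free sheaves of rank one whose slopes differ by at most $d$.
\end{lemma}

\begin{proof}
We begin in the lattice $E_8$, whose covering radius is $1$ \cite[Chapter 4, \S8.1]{CS}. For $x\in E_8$ and $c\in\ZZ$ put $f(x,r,c)=|x|^2+r^2-2rc$. We claim that if $f(x,r,c)\leq1$, then $x=x_1+\dots+x_r$ with $x_i\in E_8$ and $\sum|x_i|^2\leq2c$. This is clear for $r=1$. For $r\geq2$ choose $y\in E_8$ with $|y-x/r|\leq1$. Then
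$$f\big(x-y,\,r-1,\,c-\tfrac12|y|^2\big)=\tfrac{r-1}r f(x,r,c)-(r-1)+r\,|y-x/r|^2<2 .$$
The left-hand side is an integer, so the claim follows by induction. Taking the least admissible $c$, we see that every $x\in E_8$ has a decomposition with
\begin{equation}\label{variance}
\sum_i|x_i-x/r|^2=\sum_i|x_i|^2-|x|^2/r<r+2-1/r .
\end{equation}

Now form the orthogonal sum $\Lambda=\Pic X\oplus\ZZ e_1\oplus\dots\oplus\ZZ e_{d-1}$ with $e_j^2=-1$, and let $p\colon\Lambda\to\Pic X$ be the projection. The vector $H'=H-\sum e_j$ is characteristic of square $1$. Its orthogonal complement $\Lambda_0$ is therefore even, unimodular and negative definite of rank $8$, so it is $E_8$ up to sign. The space $H^\perp\subset\Pic X\otimes\RR$ is contained in $\Lambda_0\otimes\RR$, and the orthogonal projection onto it is $z\mapsto p(z)_0$.

Let $D=c_1(v)$. Apply \eqref{variance} to $x=D-(D.H)H'\in\Lambda_0$ and put $D_i=p(x_i)$. Then $\sum D_i\equiv D$ modulo $H$. Adding multiples of $H$ to the $D_i$ does not change their components in $H^\perp$, so we may arrange that $\sum D_i=D$. We may also arrange that their degrees differ by at most $d$: if $D_i.H-D_j.H>d$, replacing $D_i,D_j$ by $D_i-H,D_j+H$ lowers the sum of the squares of the degrees. Since orthogonal projection does not increase lengths,
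$$\sum D_i^2-D^2/r=\sum(D_i-D/r)^2\geq-\sum|(D_i-D/r)_0|^2>-r-2+1/r .$$
On the other hand, $q(v)\leq1$ means that $2\ch_2(v)\leq D^2/r-r+1/r$. So the integer $\ell=\frac12\sum D_i^2-\ch_2(v)$ is greater than $-1$. If $Z$ is a set of $\ell$ points, then $\mathcal I_Z(D_1)\oplus\bigoplus_{i\geq2}\OO_X(D_i)$ has class $v$.
\end{proof}

\begin{lemma}\label{finite}
A class has only finitely many decompositions $v_1+\dots+v_l$ into classes with $q(v_i)\leq1$ and with slopes in a given bounded interval.
\end{lemma}

\begin{proof}
Let $r_i=\rk v_i$. By the hypothesis and the Hodge index theorem,
$$2\ch_2(v_i)\leq c_1(v_i)^2/r_i\leq r_i\mu(v_i)^2/d.$$
The numbers $\ch_2(v_i)$ are thus bounded above and have a fixed sum, so they are bounded. Hence $c_1(v_i)$ has bounded square and bounded degree, which leaves finitely many possibilities.
\end{proof}

\subsection{Filtrations of general sheaves}
A \emph{stable filtration} of a torsion-free sheaf $E$ is a filtration $0=F_0\subset\dots\subset F_l=E$ whose factors $E_i=F_i/F_{i-1}$ are stable, with $\mu(E_1)\geq\dots\geq\mu(E_l)$. One is obtained by refining the Harder--Narasimhan filtration. The following dimension count goes back to \cite{DL}.

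\begin{lemma}\label{generic}
Every non-empty open substack of the stack of torsion-free sheaves of class $v$ contains a sheaf with a stable filtration such that $\sum_{i<j}\chi(E_i,E_j)\geq0$.
\end{lemma}

\begin{proof}
We may assume that the substack $\mathcal U$ is of finite type. By deformation theory its dimension at $E$ is at least
$$\ext^1(E,E)-\ext^2(E,E)-\hom(E,E)=-q(v).$$
The Harder--Narasimhan slopes are bounded on $\mathcal U$. By Lemma \ref{finite}, only finitely many sequences $(v_1,\dots,v_l)$ occur as the classes of the factors of a stable filtration.

Fix such a sequence. The stack of stable sheaves of class $v_i$ has dimension $-q(v_i)$. Moreover $\Ext^2(E_i,F_{i-1})=\Hom(F_{i-1},E_i(-1))^*=0$, so the stack of extensions of $E_i$ by $F_{i-1}$ has dimension $-\chi(E_i,F_{i-1})$. The stack of filtered sheaves of this type therefore has dimension
$$-\sum_{i\geq j}\chi(v_i,v_j)=-q(v)+\sum_{i<j}\chi(v_i,v_j).$$
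Forgetting the filtration is a representable morphism, and finitely many of the images cover $\mathcal U$. So one of these dimensions is at least $-q(v)$.
\end{proof}

The next statement is the analogue of a theorem of Schofield on quivers \cite[Theorem 6.1]{Sch}. Related results on simple sheaves can be found in \cite[\S2]{Yos} and \cite{CH12}.

\begin{prop}\label{dense}
Stable sheaves are dense in the stack of simple torsion-free sheaves.
\end{prop}

\begin{proof}
Let $E$ be simple, with a filtration as in Lemma \ref{generic}. It suffices to show that $l=1$. Let $A_i$ be the space of endomorphisms of $F_i$ that preserve the filtration. The exact sequence
$$0\to\Hom(E_i,F_{i-1})\to A_i\to A_{i-1}\oplus\End E_i\to\Ext^1(E_i,F_{i-1})$$
and the vanishing of $\Ext^2(E_i,F_{i-1})$ give $\dim A_i\geq\dim A_{i-1}+1+\chi(E_i,F_{i-1})$. Using \eqref{skew}, we get
$$1=\dim A_l\geq l+\sum_{i<j}\chi(E_j,E_i)\geq l+\sum_{i<j}\chi(E_i,E_j)\geq l.\qedhere$$
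\end{proof}

\subsection{Existence and irreducibility}

\begin{prop}\label{existence}
Let $v$ be a class with $q(v)\leq1$, primitive if $q(v)=0$. If no class obstructs $v$, then there is a stable sheaf of class $v$.
\end{prop}

\begin{proof}
By Lemma \ref{E8} there is a closed interval of length $d$ such that $v$ is a sum $v_1+\dots+v_l$ of classes of stable sheaves with slopes in this interval. By Lemma \ref{finite} we can choose such a decomposition for which $\Phi=\sum_{i<j}B(v_i,v_j)$ is maximal. Write $r_i,\nu_i,\mu_i$ for the invariants of $v_i$.

We claim that $B(v_i,v_j)\geq0$ for $i\neq j$. Suppose, say, that $B(v_1,v_2)<0$ and $\mu_1\geq\mu_2$. The torsion-free sheaves of class $v_1+v_2$ with all Harder--Narasimhan slopes in $[\mu_2,\mu_1]$ form a non-empty open substack. By Lemma \ref{generic} and \eqref{Bchi}, we can write $v_1+v_2=\sum w_a$, where the $w_a$ are classes of stable sheaves with slopes in $[\mu_2,\mu_1]$ and $\sum_{a<b}B(w_a,w_b)\geq0$. For $j\geq3$, convexity gives
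$$\sum_a\rk(w_a)\,|\mu(w_a)-\mu_j|\leq r_1|\mu_1-\mu_j|+r_2|\mu_2-\mu_j| .$$
By \eqref{Bmin} it follows that $\sum_aB(w_a,v_j)\geq B(v_1,v_j)+B(v_2,v_j)$. Replacing $v_1,v_2$ by the $w_a$ thus increases $\Phi$. This contradiction proves the claim.

Suppose that $l\geq2$. If $q(v_i)=1$ for some $i$, then $B(v_i,v)\geq\sum_jB(v_i,v_j)\geq1$ by \eqref{Bmin}, and $v_i$ obstructs $v$. Hence $q(v_i)\leq0$ for all $i$. The claim and \eqref{defB} now force $q(v_i)=0$ and $\nu_i-\nu_j\in\ZZ H$ for all $i,j$. By \eqref{RR},
$$q(v)=\sum_{i<j}r_ir_j(\nu_i-\nu_j)^2.$$
Since $q$ is odd on classes of rank one, all $r_i\geq2$, so every nonzero term is at least $4$. Thus all the $\nu_i$ are equal, $q(v)=0$, and the $v_i$ are proportional to $v$. This contradicts primitivity. Therefore $l=1$.
\end{proof}

For $d\geq3$ the irreducibility below is due to \cite{DL} and \cite{Wal}. To cover all degrees we use Mukai's argument, in the form given by Kaledin, Lehn and Sorger \cite[\S4]{KLS}.

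\begin{prop}\label{converse}
Let $v$ be the class of a stable sheaf. Then no class obstructs $v$, and $v$ is primitive if $q(v)=0$. The stack of simple torsion-free sheaves of class $v$ is irreducible.
\end{prop}

\begin{proof}
\emph{First step.} Let $E$ be stable of class $v$, and suppose that $w$ obstructs $v$ and has minimal rank among such classes. By Lemma \ref{nested}(i) and Proposition \ref{existence}, $w$ is the class of a stable sheaf $W$. Twist it so that $0\leq\mu(W)-\mu(E)<d$. As the ranks differ, $\Hom(W,E)=0$. Also $\Hom(E,W(-1))=0$. Hence $B(w,v)=\chi(W,E)\leq0$, a contradiction.

\emph{Second step.} Write $v=ev_0$ with $v_0$ primitive. Since $B(v,w)=eB(v_0,w)$, no class obstructs $v_0$, so there is a stable sheaf $U$ of class $v_0$. Let $E,E'$ be stable of class $v$.

Choose an ample class $A$ close to $H$ and lying on no wall for the classes $jv_0$, $1\leq j\leq e$ (see \cite[\S4.C]{HL}). The theory of walls applies in any characteristic here, since the Bogomolov inequality for every polarization follows from Lemma \ref{basic}(i). The sheaves $E,E',U$ remain slope stable for $A$. Let $M_j$ be the projective moduli space of sheaves of class $jv_0$ that are Gieseker semistable for $A$. By the choice of $A$, the classes of their Jordan--H\"older factors are multiples of $v_0$. All groups $\Ext^2$ between these sheaves vanish, because $K_X.A<0$.

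We show by induction on $j$ that $M_j$ is connected. Each strictly semistable point lies in the image of a direct sum map $M_a\times M_{j-a}\to M_j$. This image is connected and contains $U^{\oplus j}$. So a connected component $Y$ that does not contain $U^{\oplus j}$ consists of Gieseker stable sheaves. It is smooth and projective of dimension $m=1-q(jv_0)$.

A universal family exists over a Brauer--Severi scheme over $Y$. Taking a multisection, we get an integral projective variety $Y'$, generically finite and surjective over $Y$, with a family $(G_y)_{y\in Y'}$ inducing the map $Y'\to Y$. For any sheaf $F$ parametrized by $M_j$, the groups $\Ext^*(F,G_y)$ are computed by a complex $V^0\to V^1$ of vector bundles on $Y'$, with $\rk V^1-\rk V^0=m-1$. The class $V^1-V^0$ depends only on the class of $F$ in $K_0(X)$. Since $X$ is rational, it is independent of $F$.

For $F=U^{\oplus j}$ all the groups $\Hom(F,G_y)$ vanish. So $V^0$ is a subbundle of $V^1$, which gives $m\geq1$ and $c_m(V^1-V^0)=0$. For $F$ a general point of $Y$, the locus where $V^0\to V^1$ is not injective is finite and non-empty. It has the expected codimension $m$, so $c_m(V^1-V^0)$ has positive degree by the Thom--Porteous formula \cite[Theorem 14.4]{Ful}. This contradiction shows that $M_j$ is connected.

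\emph{Third step.} The space $M_e$ is a good quotient, by a connected group, of an open subset of a Quot scheme. This open subset is smooth and connected, hence irreducible. So $E$ and $E'$ lie in one irreducible open substack of the stack of sheaves. The stack of stable sheaves of class $v$ is therefore irreducible, and by Proposition \ref{dense} so is that of simple torsion-free sheaves.

Finally, if $q(v)=0$, then $M_e$ and $M_1$ are irreducible curves. The direct sums of $e$ points of $M_1$ form a subset of $M_e$ of dimension $e$, so $e=1$.
\end{proof}

\section{Classification of simple ACM bundles}

\subsection{Numerical characterization}
Let $v_{n,D}=(n,D,\frac12D.H-n)$. This is the unique class $v$ of rank $n$ with $c_1=D$ and $\chi(v(-1))=0$. It has $c_2=\frac12(D^2-D.H)+n$, and
\begin{equation}\label{acmRR}
\chi(v_{n,D})=D.H,\qquad\chi(v_{n,D},v_{s,C})=n\,C.H-ns-C.D .
\end{equation}
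In particular $m(n,D)=1-q(v_{n,D})$. By \eqref{Bchi}, the classes $v$ with $B(\OO_X,v)=0$ are exactly the twists of the $v_{n,D}$ with $0<D.H\leq nd$.

\begin{thm}\label{classification}
There is an initialized simple ACM bundle $E\not\cong\OO_X$ of rank $n$ with $c_1(E)=D$ if and only if:
\begin{enumerate}
\item[(a)] $0<D.H\leq nd$ and $(n,D)\neq(1,H)$;
\item[(b)] $m(n,D)\geq0$, and $(n,D)$ is primitive if $m(n,D)=1$;
\item[(c)] $C.D+ns\geq\min\{n\,C.H,\ s\,D.H\}$ whenever $0<s<n$, $0<C.H\leq sd$ and $m(s,C)=0$.
\end{enumerate}
All such bundles have class $v_{n,D}$ and $\h^0(E)=D.H$. Their moduli space is smooth and irreducible of dimension $m(n,D)$, and its general point is stable.
\end{thm}

\begin{proof}
Put $v=v_{n,D}$.

\emph{First step: assuming (a), conditions (b) and (c) hold if and only if there is a stable sheaf of class $v$.} Condition (b) says that $q(v)\leq1$ and that $v$ is primitive if $q(v)=0$. By \eqref{Bmin} and \eqref{acmRR}, condition (c) says that no class $w$ with $B(\OO_X,w)=0$ obstructs $v$. In view of Propositions \ref{existence} and \ref{converse}, it suffices to show the following: if $q(v)\leq1$ and $w$ has minimal rank among the classes obstructing $v$, then $B(\OO_X,w)=0$.

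By Lemma \ref{nested}(i) and Proposition \ref{existence}, $w$ is the class of a stable sheaf $W$. Twist it so that $-d<\mu(W)\leq0$. We have $W\not\cong\OO_X$, because $B(\OO_X,v)=0$. Lemma \ref{basic}(ii) then gives $B(\OO_X,w)=\chi(W)\leq0$. The opposite inequality is Lemma \ref{nested}(ii).

\emph{Second step: the conditions are necessary.} Let $E$ be as in the statement, and choose $t$ with $-d<\mu(E(-t))\leq0$. By Proposition \ref{dense} there is a stable ACM bundle $F$ with the class of $E(-t)$. It is not $\OO_X$, since otherwise $E\cong\OO_X(t)$, which is initialized only for $t=0$. By Lemma \ref{basic}(ii), $F$ has no cohomology. Thus $\chi(E(-t))=0$, and the ACM bundle $E(-t)$ has no cohomology either. It follows that $\Hl^2(E(1-t))=0$, and \eqref{acmRR} gives
$$\h^0(E(1-t))=c_1(E(1-t)).H>0.$$
As $E$ is initialized, $t=1$. So $E$ has class $v$, $\h^0(E)=D.H$, and (a) holds. Conditions (b) and (c) follow from the first step.

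\emph{Third step: the conditions are sufficient.} By the first step there is a stable sheaf $F$ of class $v(-1)$. Since $\chi(F)=0$, Lemma \ref{basic}(ii) shows that $F$ has no cohomology. Hence $\Hl^0(F^{\vee\vee})\cong\Hl^0(F^{\vee\vee}/F)$. If $F$ were not locally free, we would get $F^{\vee\vee}\cong\OO_X$ and $(n,D)=(1,H)$. So $F$ is a vector bundle.

Fix a smooth $\Gamma\in|H|$. We use a standard restriction argument (cf.\ \cite{Yos,LZ}). In the exact sequence
$$\Hl^1(F^\vee\otimes F)\to\Hl^1(F^\vee\otimes F|_\Gamma)\to\Hl^2(F^\vee\otimes F(-1))\cong k,$$
the image of the first map has codimension at most one. Since $\Hl^1(\OO_X)=0$, it lies in the kernel of the surjective trace map to $\Hl^1(\OO_\Gamma)$, and so it equals that kernel. Restriction is therefore a smooth morphism to the stack of bundles on $\Gamma$ with fixed determinant, in which the semistable bundles are dense. Thus we may choose $F$ with $F|_\Gamma$ semistable, of slope $\mu(F)\in(-d,0]$.

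Consider the exact sequences
$$\Hl^0(F(t)|_\Gamma)\to\Hl^1(F(t-1))\to\Hl^1(F(t))\to\Hl^1(F(t)|_\Gamma).$$
The last term vanishes for $t\geq1$, so $\Hl^1(F(t))=0$ for all $t\geq0$. The first term vanishes for $t\leq-1$, so it only remains to prove that $\Hl^1(F(-1))=0$. If $\mu(F)<0$, this follows from the sequence with $t=0$. If $\mu(F)=0$, then $\chi(F(-1))=0$ by \eqref{skew}, while $\Hl^0(F(-1))$ and $\Hl^2(F(-1))=\Hl^0(F^\vee)^*$ vanish by Lemma \ref{basic}(ii). In both cases $F(1)$ is an initialized stable ACM bundle of class $v$.

Finally, every ACM bundle of class $v$ is initialized, as in the second step. The bundles in the statement thus form an open subset of the moduli space of simple torsion-free sheaves of class $v$. The last assertion follows from Lemma \ref{basic}(i) and Propositions \ref{dense} and \ref{converse}.
\end{proof}

\subsection{Explicit families}
The bundles of Theorem \ref{classification} are Ulrich exactly when $D.H=nd$. For large families, condition (c) is automatic.

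\begin{cor}\label{examples}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] If $0<D.H\leq nd$ and $m(n,D)\geq\frac12n^2+1$, then $(n,D)$ satisfies (a), (b) and (c). In particular $D=nH$ gives a family of stable Ulrich bundles of dimension $n^2+1$.
\item[(ii)] If $L\subset X$ is a $(-1)$-curve, then $D=L$ gives a family of stable non-Ulrich ACM bundles of dimension $n^2-n$. For $d\geq3$ there is no larger family of initialized simple non-Ulrich ACM bundles of rank $n$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $v=v_{n,D}$, and let $w=v_{s,C}$ be as in (c). By \eqref{Bacm}, $|u(w)|^2\leq2$. In case (i) we have $|u(v)|^2\leq\frac12$, so $B(v,w)\leq0$ by \eqref{Bacm} and the Cauchy--Schwarz inequality.

We have $m(n,L)=n^2-n$, so (i) applies when $n\geq3$. When $n=2$, we have $|u(v)|^2=\frac34$ and $s=1$, so the integer $B(v,w)$ is at most $\sqrt6-2<1$.

For the last statement we must show that $D.(nH-D)\geq n+1$ when $0<e<nd$, where $e=D.H$. Replacing $D$ by $nH-D$ if necessary, we may assume that $e\leq nd/2$. The Hodge index theorem gives $D^2\leq e^2/d$. If $e\geq3$, then $ne-D^2\geq ne/2\geq n+1$. If $e=2$ or $e=1$, parity gives $D^2\leq0$ or $D^2\leq-1$ respectively, and again $ne-D^2\geq n+1$.
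\end{proof}

\begin{rem}
For Ulrich bundles on a cubic surface, the inequalities (c) with $s=1$ are those of \cite{CH12}, where they are shown to suffice. Outside the Ulrich case no bound on $s$ suffices, even on a cubic surface.

Indeed, let $T$ be the pull-back of a line under a blow-down of the cubic to $\PP^2$. There are exceptional bundles on $\PP^2$ with rank and degree $(s,a)=(2,1),(5,2),(13,5),\dots$, where $a^2-3as+s^2+1=0$ \cite{DL}. Their pull-backs are simple of class $w=v_{s,aT}$. Put $w'=v_{s,aH}$ and $b=2a^2-1$, so that $q(w')=B(w,w')=-b$. The class $v=w'+(b+1)w$ has $q(v)=1-b-b^2<0$ and $B(v,w)=1$. So it satisfies (a) and (b), but not (c).

Now let $z$ be a test class in (c) of rank less than $s$. Then $B(w,z)\leq0$ by Propositions \ref{dense} and \ref{converse}. Also $B(w',z)<0$ by \eqref{Bacm}, because $u(w')$ lies in $L^2[0,1]$ and the $L^2$-component of any $u(\nu)$ has squared norm at most $3/4$. As $w$ and $w'$ have the same slope, $B(v,z)=B(w',z)+(b+1)B(w,z)<0$. Thus $v$ passes every test of rank less than $s$.
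\end{rem}

\section{Families of arbitrary ACM bundles}

\subsection{Bounds for extensions}
We first prove an estimate of Le Potier--Simpson type (cf.\ \cite[\S3.3]{HL}). It is an equality for the bundles $\OO_X(t)^{\oplus R}$, and we will need its exact constant.

\begin{lemma}\label{sections}
Let $V$ be a semistable bundle of rank $R$ and slope $\delta\geq0$, and let $J=\lfloor\delta/d\rfloor$. Then
$$\h^0(V)\leq R+R\sum_{t=0}^J(\delta-td).$$
If equality holds, then $\delta=Jd$ and $\Hl^0(V(-J))\neq0$.
\end{lemma}

\begin{proof}
For $t\geq0$ let $V_t\subseteq V$ be the saturation of the image of $\Hl^0(V(-t))\otimes\OO_X(t)\to V$. It is a vector bundle, say of rank $r_t$. We have $V_{t+1}\subseteq V_t$ since $H$ is effective, and $V_{J+1}=0$ by semistability. Choose a smooth $\Gamma\in|H|$ at whose generic point each $V_t(-t)$ is globally generated. This is possible because $\dim|H|\geq1$.

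Let $h_t=\hom(V_t(-t)|_\Gamma,\OO_\Gamma)$. We claim that $h_t\leq r_t-r_{t+1}$. At the generic point of $\Gamma$, the bundle $V_t(-t)|_\Gamma$ is spanned by $V_{t+1}(-t)$ and $r_t-r_{t+1}$ global sections. A homomorphism to $\OO_\Gamma$ kills the former, which is generically spanned by images of $\OO_\Gamma(1)$. It takes constant values on the latter. This proves the claim.

Since $\Hl^0(V(-t))=\Hl^0(V_t(-t))$, Riemann--Roch on $\Gamma$ and the semistability of $V$ give
\begin{align*}
\h^0(V(-t))-\h^0(V(-t-1))&\leq\h^0(V_t(-t)|_\Gamma)=c_1(V_t(-t)).H+h_t\\
&\leq r_t(\delta-td)+r_t-r_{t+1}.
\end{align*}
Summing over $t$, we obtain $\h^0(V)\leq r_0+\sum_{t=0}^Jr_t(\delta-td)$, which implies the bound.

If equality holds, then $r_0=R$. Let $t$ be the largest index with $r_t>0$, and suppose that $td<\delta$. Equality then forces $r_t=h_t=R$. So a generically bijective map $\OO_\Gamma^{\oplus R}\to V(-t)|_\Gamma$ has a left inverse, and $V(-t)|_\Gamma$ is trivial. But its degree is $R(\delta-td)>0$. Hence $td=\delta$, as required.
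\end{proof}

\begin{prop}\label{extbound}
Let $F,G$ be semistable sheaves of ranks $r,s$ with $\mu(F)\leq\mu(G)$. Then
$$\ext^1(F,G)\leq rs-B(F,G).$$
If equality holds and $G$ is locally free, then there is a nonzero map $F(t)\to G$ for some $t$ with $\mu(F(t))=\mu(G)$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}(iii), $V=F^\vee\otimes G^{\vee\vee}$ is a semistable bundle of slope $\delta=\mu(G)-\mu(F)$. We have $\Hom(F,G)\subseteq\Hl^0(V)$, and $\Ext^2(F,G)=0$ by duality. Hence $\ext^1(F,G)\leq\h^0(V)-\chi(F,G)$. With $J=\lfloor\delta/d\rfloor$, formula \eqref{skew} gives
$$\chi(F,G)=\chi(F,G(-J-1))+rs\sum_{t=0}^J(\delta-td).$$
The first term on the right is $B(F,G)$, by \eqref{Bchi}. Both statements now follow from Lemma \ref{sections}.
\end{proof}

\subsection{The number of moduli}
We do not require the factors in the next lemma to be ACM. A numerical condition is enough for the count.

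\begin{lemma}\label{filtration}
Every ACM bundle $E$ has a filtration $0=F_0\subset\dots\subset F_l=E$ whose factors $E_i$ are torsion-free and Gieseker stable, have non-increasing slopes, and satisfy either $B(\OO_X,E_i)=0$ or $E_i\cong\OO_X(t)$ for some $t$.
\end{lemma}

\begin{proof}
Let $G=F''/F'$ be a factor of the Harder--Narasimhan filtration of $E$ for the slope. It is enough to filter $G$ by sheaves of the stated kind with slope $\mu(G)$. After a twist we may assume that $-d<\mu(G)\leq0$. Then $\Hl^0(E/F'')=0$, so $\Hl^1(F'')\subseteq\Hl^1(E)=0$. By Lemma \ref{basic}(ii) we have $\Hl^2(F')=\Hl^2(G)=0$. It follows that $\Hl^1(G)=0$.

If $G$ has a nonzero section, then $\mu(G)=0$, and the section generates a saturated subsheaf $\OO_X$, again by Lemma \ref{basic}(ii). The quotient is zero, or semistable of slope zero with $\Hl^1=0$. By induction on the rank we may therefore assume that $\Hl^0(G)=0$, so that $\chi(G)=0$.

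Every subsheaf of $G$ of the same slope is semistable and has $\Hl^0=\Hl^2=0$, hence $\chi\leq0$. So $G$ is Gieseker semistable, and its Jordan--H\"older factors have $\chi=0$. By \eqref{Bchi} they satisfy $B(\OO_X,-)=0$.
\end{proof}

\begin{thm}\label{bound}
Let $n\geq2$. Every family of non-isomorphic ACM bundles of rank $n$ on $X$ has dimension at most $n^2+1$, and this value is attained. The general member of a family of dimension $n^2+1$ is a twist of a stable Ulrich bundle with $c_1=nH$.
\end{thm}

\begin{proof}
The value is attained by Corollary \ref{examples}(i).

Say that a set of sheaves \emph{depends on at most $p$ parameters} if all its members occur in a flat family over a scheme $T$ of finite type with $\dim T\leq p$. We use two standard facts.

First, in a family of non-isomorphic bundles over $S$, the points whose fibres belong to such a set lie in a constructible subset of dimension at most $p$. Indeed, the locus in $S\times T$ where the two fibres are isomorphic is constructible and has finite fibres over $T$.

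Second, suppose that a set of pairs $(F',F'')$ depends on at most $p$ parameters and that $\ext^1(F'',F')\leq b$ for all of them. Then the extensions of $F''$ by $F'$ depend on at most $p+\max\{b-1,0\}$ parameters. To see this, stratify the base so that the groups $\Ext^1$ form vector bundles, and take their projectivizations together with the split extensions.

\emph{First step: the count.} Consider a family over $S$, and filter each member as in Lemma \ref{filtration}. The slopes of the factors are bounded, so by Lemma \ref{finite} only finitely many sequences of classes $(v_1,\dots,v_l)$ occur. Fix one of them. Let $n_i=\rk v_i$, let $I$ be the set of indices with $B(\OO_X,v_i)=0$, and let $n'=\sum_{i\in I}n_i$. The other $n-n'$ factors are twists of $\OO_X$ and have no parameters.

For $i\in I$ put $x_i=n_iu(v_i)$. By \eqref{Bacm} and Lemma \ref{basic}(i), the factor $E_i$ depends on at most
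$$p_i=1-q(v_i)=n_i^2+1-|x_i|^2$$
parameters. In particular $|x_i|^2\leq n_i^2+1\leq2n_i^2$. For $j<i$, Proposition \ref{extbound} and \eqref{Bacm} give $\ext^1(E_i,E_j)\leq b_{ij}$, where
$$b_{ij}=n_in_j-B(v_i,v_j)=\begin{cases}
2n_in_j-\langle x_i,x_j\rangle&\text{if $i$ and $j$ are both in $I$},\\
n_in_j&\text{if exactly one of them is in $I$},\\
0&\text{if neither is in $I$}.
\end{cases}$$
These numbers are non-negative. Put $b_i=\sum_{j<i}b_{ij}$, so that $\ext^1(E_i,F_{i-1})\leq b_i$. The bundles of our type then depend on at most
$$N=\sum_{i\in I}p_i+\sum_{i=1}^l\max\{b_i-1,0\}$$
parameters. Expanding the squares, we find
$$\sum_{i\in I}p_i+\sum_{j<i}b_{ij}=|I|+nn'-\frac12\sum_{i\in I}|x_i|^2-\frac12\Big|\sum_{i\in I}x_i\Big|^2 .$$
Let $\varepsilon_i=1$ if $b_i=0$, and $\varepsilon_i=0$ otherwise. It follows that
\begin{equation}\label{count}
N\leq nn'+\sum_{i\in I}\Big(\varepsilon_i-\frac12|x_i|^2\Big).
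\end{equation}

Suppose that $i\in I$, $i>1$ and $\varepsilon_i=1$. Then $b_{i1}=0$, so $1\in I$ and $\langle x_i,x_1\rangle=2n_in_1$. By the Cauchy--Schwarz inequality this forces $|x_i|^2=2n_i^2\geq2$. So every term with $i>1$ in \eqref{count} is non-positive. Hence $N\leq n^2+1$, and $\dim S\leq n^2+1$.

\emph{Second step: the case of equality.} Suppose that $N=n^2+1$. Then $n'=n$ and $x_1=0$. If $l\geq2$, we show that the count can be lowered by one. Note that $b_2=2n_1n_2\geq2$. Thus $\varepsilon_2=0$, and \eqref{count} gives $x_2=0$, so that $p_2=n_2^2+1$. Note also that $E_1$ is locally free, being a saturated subsheaf of a bundle on a smooth surface.

For the pairs $(E_1,E_2)$ with $\ext^1(E_2,E_1)<b_2$, the first extension contributes at most $b_2-2$ parameters instead of $b_2-1$. For the other pairs, Proposition \ref{extbound} gives a nonzero map $E_2(t)\to E_1$ between sheaves of the same slope. Both sheaves are Gieseker stable, and they have the same reduced Hilbert polynomial because $1,2\in I$. So the map is an isomorphism. Then $E_1$ determines $E_2$, and we save $p_2$ parameters. In either case the bundles depend on at most $n^2$ parameters.

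Therefore, if $\dim S=n^2+1$, the general member has $l=1$ and $x_1=0$. It is a twist of a simple ACM bundle of class $v_{n,nH}$. By Theorem \ref{classification} such bundles are Ulrich, and those which are not stable form a proper closed subset of an irreducible moduli space of dimension $n^2+1$. So the general member is also stable.
\end{proof}

\end{document}
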